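\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,paralist,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\bH}{\overline{H}{}}
\newcommand{\lang}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homotopy invariance of tame homotopy groups]{Homotopy invariance of tame homotopy groups without resolution of singularities}
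\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

Let $S$ be an affine noetherian scheme of characteristic $p>0$ over which resolution of singularities holds. Schmidt \cite[Theorem 6.3]{Sch21} proved that the tame homotopy groups of regular schemes essentially of finite type over $S$ are $\A^1$-invariant. The difficulty lies in the corresponding statement for tame cohomology with $\Z/p$-coefficients, which he quotes from \cite[Theorem 15.2]{HS21}. That result rests on a long comparison with the tame cohomology of adic spaces and on H\"ubner's purity theorem \cite{Hub21}, which in turn needs resolution of singularities and the vanishing theorem of Chatzistamatiou and R\"ulling \cite{CR15}.

We give a direct proof that uses none of these. Tame cohomology with $\Z/p$-coefficients is the colimit of the \'etale cohomology of all compactifications. This colimit satisfies excision for blow-ups, so by flattening we need only consider compactifications of $\A^1_X\to X$ whose fibres are curves. A proper curve has no $\Z/p$-cohomology above degree one, and degree one is settled by the lemma that also handles the fundamental group. The argument applies to every noetherian normal scheme over any affine base of characteristic $p$ (Theorem~\ref{main}).

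\section{The tame site}

We fix a prime number $p$ and an affine $\F_p$-scheme $S$, and we put $\Lambda=\Z/p$. The following notions are due to H\"ubner and Schmidt \cite[\S2]{HS21}.

An \emph{$S$-valuation} on an $S$-scheme $X$ consists of a point $x\in X$ and a valuation $v$ of $k(x)$, of any rank and possibly trivial, whose ring $\cO_v$ contains the image of $\cO(S)$. A finite separable extension $(L,w)/(K,v)$ of valued fields of characteristic $p$ is \emph{tame} if the degree of the extension $L_w^\sh/K_v^\sh$ of strict henselizations is prime to $p$. The latter extension is then Galois. A family of \'etale morphisms $(U_i\to U)$ is a \emph{tame covering} if every $S$-valuation on $U$ has a tame extension to a point of some $U_i$. The \'etale $X$-schemes with these coverings form the \emph{tame site} $(X/S)_t$, with cohomology groups $H^q_t(X/S,-)$. A \emph{tame point} $(\bar x,\bar v)$ is a field-valued point of $X$ together with an $S$-valuation of that field which has no nontrivial tame extension. It defines a point of the site.

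Tame coverings are stable under base change along morphisms of $S$-schemes, and the site does not change if $X$ is replaced by $X_{\mathrm{red}}$. An \'etale torsor under a finite group of order prime to $p$ is a tame covering. Beyond this, we use only the following basic properties.

\begin{theorem}\label{basic}
Let $X$ be an $S$-scheme.
\begin{enumerate}[\rm (i)]
\item {\rm(Quasi-compactness, \cite[Theorem 4.1]{HS21})} If $X$ is quasi-compact, then any tame covering of $X$ contains a finite one.
\item {\rm(Continuity, \cite[Theorems 4.5 and 4.6]{HS21})} For affine $X$ and an abelian group $M$, the group $H^q_t(X/S,M)$ commutes with filtered colimits, both in $M$ and in the ring homomorphism $\cO(S)\to\cO(X)$.
\item {\rm(Coefficients prime to $p$, \cite[Proposition 8.1]{HS21})} For a prime $\ell\neq p$ we have $H^q_t(X/S,\Z/\ell)=H^q_\et(X,\Z/\ell)$ for all $q$.
\end{enumerate}
\end{theorem}

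\section{Finite tame torsors}

Let $G$ be a finite group. By \'etale descent, a $G$-torsor on $(X/S)_t$ is the same as an \'etale $G$-torsor $T\to X$ that is trivialized by a tame covering. We call such torsors \emph{tame}. As in the proof of \cite[Theorem 2.6]{Sch21}, we study them on the generic fibre. We isolate this step because it will be needed again in Section~\ref{sec:coh}.

\begin{lemma}\label{torsor}
Let $f\colon Y\to B$ be a morphism of integral noetherian schemes with a section $s$, and assume that $Y$ is normal. If an \'etale $G$-torsor $T\to Y$ is trivial on the geometric generic fibre of $f$, then $T\cong f^*s^*T$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $B$. The scheme $I=\Isom_G(f^*s^*T,T)$ is finite \'etale over $Y$, and the identity of $s^*T$ lifts $s$ to a morphism $B\to I$. Let $C$ be the connected component of $I$ through which it factors. Since $C$ is normal, it is integral. Hence $C_K$ is connected and has a $K$-rational point, so $C_{\bar K}$ is connected. By assumption, $I_{\bar K}$ is a disjoint union of copies of $Y_{\bar K}$. Therefore $C\to Y$ has degree one, and $I\to Y$ has a section.
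\end{proof}

\begin{proposition}\label{pi1}
For a connected, noetherian, normal $S$-scheme $X$, pull-back along $\pr\colon\A^1_X\to X$ is an equivalence between the categories of tame $G$-torsors.
\end{proposition}

\begin{proof}
Let $s$ be the zero section. As $\A^1_X$ is connected, a morphism of torsors on $\A^1_X$ is determined by its restriction along $s$. Hence $\pr^*$ is fully faithful.

Let $T$ be a tame torsor on $\A^1_X$ and let $K$ be the function field of $X$. The valuation of $\bar K(t)$ at $\infty$ is an $S$-valuation, so $T_{\bar K}\to\A^1_{\bar K}$ is tamely ramified at one, and hence at every, point above $\infty$. If a component of $T_{\bar K}$ has degree $d$, genus $g$ and $r$ points above $\infty$, the Hurwitz formula gives $d+r=2-2g$, and so $d=1$. Lemma~\ref{torsor} shows that $T$ is the pull-back of the tame torsor $s^*T$.
\end{proof}

\section{Comparison with the cohomology of compactifications}\label{sec:comp}

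In this section $S$ is of finite type over $\F_p$. By a \emph{variety} we mean a reduced, separated $S$-scheme of finite type. A \emph{compactification} of a variety $X$ is a variety $P$, proper over $S$, that contains $X$ as a dense open subscheme. We need three classical results.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}[\rm (i)]
\item {\rm(Nagata, see \cite[Theorem 4.1]{Con07})} Every variety has a compactification.
\item {\rm(Raynaud--Gruson, \cite[I, 5.2.2 and 5.7.12]{RG71})} Let $Y\to P$ be a morphism of varieties that is flat over a dense open $X\subset P$. Then there is a blow-up $P'\to P$, with centre disjoint from $X$, such that the strict transform of $Y$ is flat over $P'$. If $Y\to P$ is proper and an isomorphism over $X$, then some such blow-up factors through $Y$.
\item {\rm(Artin, \cite[\S4]{Art71}; see also \cite[III, Theorem 2.17]{Mil80} and its proof)} Let $P$ be projective over $S$, let $U\to P$ be an \'etale surjection of finite type with $n$-fold fibre power $U^n$, and let $V\to U^n$ be an \'etale surjection. Then there is an \'etale surjection of finite type $U'\to U$ such that $U'^n\to U^n$ factors through $V$. Consequently, \v Cech cohomology computes the \'etale cohomology of $P$.
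\end{enumerate}
\end{theorem}

For compactifications of $X$ we write $P'\geq P$ if the identity of $X$ extends to a morphism $P'\to P$. This morphism is unique and is an isomorphism over $X$. Taking closures of graphs, one sees that the compactifications form a directed set, and that for a morphism of varieties $Y\to X$ the composite $Y\to P$ extends to some compactification of $Y$. Hence the following groups are contravariant in $X$.

\begin{definition}
For a variety $X$ we put
\[
\bH^q(X)=\colim_P\, H^q_\et(P,\Lambda),
\]
where $P$ runs through the compactifications of $X$.
\end{definition}

We will show that $\bH^q(X)=H^q_t(X/S,\Lambda)$ for affine $X$. Formulas of this kind are known. Merici, R\"ulling and Saito \cite[Theorem 1]{MRS26} prove one for their tame site of a pair, which they then compare with $(X/S)_t$, and they point out that an adic version follows from \cite{Hub21,Hub25}. The proof below needs no auxiliary site. It uses Artin's theorem as it stands, whereas \cite{HS21} and \cite{MRS26} develop tame analogues of it. The rings in the next lemma, and the fact that they appear in the limit over all compactifications, come from Temkin's work on semi-valuation rings \cite[\S2]{Tem11}.

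\begin{lemma}\label{semival}
Let $R$ be a strictly henselian local subring of a ring $A$. Assume that every element of $A$ lies in $R$ or is the inverse of an element of $R$. Then $A$ is a henselian local ring, its maximal ideal $\m$ is contained in $R$, and $R/\m$ is a strictly henselian valuation ring of the field $A/\m$.
\end{lemma}

\begin{proof}
The set $\m$ of non-units of $A$ is stable under multiplication by $A$. By assumption it lies in $R$, hence in the maximal ideal $\m_R$. An equation $u(a+b)=1$ with $u\in A$ and $a,b\in\m$ would give $1=ua+ub\in\m_R$. So $\m$ is an ideal and $A$ is local. The assertion on $R/\m$ is now clear.

To see that $A$ is henselian, it suffices to find a root in $1+\m$ of every monic polynomial congruent to $t^n(t-1)$ modulo $\m$ \cite[Tag 09XI]{Stacks}. Such a polynomial has coefficients in $R$, so it has a root $\alpha\in1+\m_R$. Then $\alpha^n(\alpha-1)\in\m$, whence $\alpha\in1+\m$.
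\end{proof}

For a scheme $W$ over a compactification $P$ of $X$ we write $W_X=W\times_PX$.

\begin{lemma}\label{kill}
Let $P$ be a compactification of an affine variety $X$, let $W\to P$ be \'etale of finite type, and let $c\in H^q_t(W_X/S,\Lambda)$ with $q>0$. Then there are a compactification $P'\geq P$ and an \'etale surjection $V\to W\times_PP'$ such that $c$ vanishes on $V_X$.
\end{lemma}

\begin{proof}
Let $P_i$ run through the compactifications $\geq P$ and put $W_i=W\times_PP_i$. Let $C_i\subset W_i$ be the closed set of points that have no \'etale neighbourhood $V$ with $c|_{V_X}=0$. We have to show that some $C_i$ is empty. Assume the contrary. The $C_i$ form an inverse system of compact Hausdorff spaces for the constructible topology, so we can choose compatible geometric points $\bar w_i$ of the $C_i$. Put
\[
R=\colim\,\cO(V),\qquad A=\colim\,\cO(V_X),
\]
where the filtered colimits run over all $i$ and all affine \'etale neighbourhoods $V$ of $\bar w_i$ in $W_i$. Each $V_X$ is affine and is dense in the reduced scheme $V$, so $R\subset A$. Moreover, $R=\colim_i\cO^\sh_{W_i,\bar w_i}$ is a strictly henselian local ring.

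We check the assumption of Lemma~\ref{semival}. Let $a\in\cO(V_X)$ and let $\Gamma\subset\PP^1_V$ be the closure of its graph. The morphism $\Gamma\to P_i$ is \'etale over $X$. By Theorem~\ref{classical}(ii), its strict transform $\Gamma'$ is flat over $P_j$ for some $P_j\geq P_i$. Then $\Gamma'$ is also flat over the \'etale $P_j$-scheme $V'=V\times_{P_i}P_j$. The Hilbert polynomial of $\Gamma'\subset\PP^1_{V'}$ is locally constant on $V'$ and equals $1$ on the dense open $V_X$, so $\Gamma'\cong V'$. Thus $a$ extends to a morphism $V'\to\PP^1$. Since $R$ is local, the induced point of $\PP^1(R)$ is $(r:1)$ or $(1:r)$ with $r\in R$. This means that $a=r$ or $ar=1$ in $A$.

Hence $A$ is henselian local, and its residue field $k$ is strictly henselian for an $S$-valuation. Since $q>0$, the class $c$ vanishes on all members of some tame covering of $W_X$. One of these members, say $T$, has a point over $\Spec k\to W_X$ with values in a finite extension $k'/k$ that is tame for this valuation. Then $k'/k$ is Galois, with group $G$ of order prime to $p$. Let $A'$ be the finite \'etale $A$-algebra with residue field $k'$. By Hensel's lemma, the $k'$-point lifts to a $W_X$-morphism $\Spec A'\to T$.

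These data descend to one of the neighbourhoods $V$. We obtain a $G$-torsor $Y\to V_X$ and a $W_X$-morphism $Y\to T$, so $c|_Y=0$. As $|G|$ is prime to $p$, the morphism $Y\to V_X$ is a tame covering and its Hochschild--Serre spectral sequence gives
\[
H^q_t(V_X/S,\Lambda)=H^q_t(Y/S,\Lambda)^G.
\]
Therefore $c|_{V_X}=0$, which contradicts the choice of the $\bar w_i$.
\end{proof}

\begin{theorem}[Comparison with compactifications]\label{compare}
For affine varieties $X$ there are isomorphisms $\bH^q(X)\cong H^q_t(X/S,\Lambda)$, natural in $X$.
\end{theorem}

\begin{proof}
Being affine, $X$ has a projective compactification. By Theorem~\ref{classical}(ii) and the finiteness of normalization, the projective compactifications $P$ that are integrally closed in $X$ are cofinal, and we use only these. For $W$ \'etale over such a $P$ we have
\begin{equation}\label{h0}
H^0(W,\Lambda)=H^0(W_X,\Lambda),
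\end{equation}
because idempotents are integral and integral closure commutes with \'etale base change.

Let $U\to P$ be an \'etale surjection of finite type. An $S$-valuation $v$ on $X$ gives a morphism $\Spec\cO_v\to P$ by properness, and $\Spec\cO_v^\sh\to P$ lifts to $U$. Hence $U_X\to X$ is a tame covering. Consider its \v Cech spectral sequence
\[
E_1^{a,b}=H^b_t\big((U^{a+1})_X/S,\Lambda\big)\ \Longrightarrow\ H^{a+b}_t(X/S,\Lambda).
\]
Write $(P',U')\geq(P,U)$ if $P'\geq P$ and there is a $P$-morphism $U'\to U$. This preorder is directed. From $E_2$ on, the induced map of spectral sequences does not depend on the choice of $U'\to U$, so we can pass to the colimit.

Let $b>0$ and $c\in E_1^{a,b}$. Lemma~\ref{kill} provides $P'\geq P$ and an \'etale surjection
\[
V\lang U^{a+1}\times_PP'=(U\times_PP')^{a+1}
\]
with $c|_{V_X}=0$. By Theorem~\ref{classical}(iii), there is an \'etale surjection $U'\to U\times_PP'$ whose $(a+1)$-st power over $P'$ factors through $V$. So $c$ vanishes at $(P',U')$, and $\colim E_2^{a,b}=0$ for $b>0$. By \eqref{h0} and Theorem~\ref{classical}(iii), we have $\colim E_2^{a,0}=\bH^a(X)$. The edge maps are therefore isomorphisms. They are natural, since a morphism $Y\to X$ extends to compactifications $Q\to P$, and $U$ pulls back to $U\times_PQ$.
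\end{proof}

\section{Homotopy invariance of tame cohomology}\label{sec:coh}

Up to and including Proposition~\ref{barhi} we keep the conventions of Section~\ref{sec:comp}. Closed subsets of varieties are given the reduced structure. For a variety $W$ we denote by $H^q_c(W)$ its cohomology with proper support over $S$, that is, $H^q_\et(P,j_!\Lambda)$ for any compactification $j\colon W\to P$. By proper base change, these groups are well defined. They are contravariant for proper morphisms and covariant for open immersions, and the two operations commute in cartesian squares.

For a closed subset $Z$ of a variety $X$ we put
\[
\bH^q(X,Z)=\colim_P\, H^q_c(P\smallsetminus\bar Z),
\]
where $\bar Z$ is the closure of $Z$ in the compactification $P$ of $X$. The terms are the relative \'etale cohomology groups of the pairs $(P,\bar Z)$, so this is a functor of the pair $(X,Z)$. The $\bar Z$ are cofinal among the compactifications of $Z$. Indeed, by Theorem~\ref{classical}(ii) the blow-ups of one $\bar Z$ with centre in $\bar Z\smallsetminus Z$ are cofinal, and such a blow-up is the closure of $Z$ in the blow-up of $P$ with the same centre. We obtain a natural exact sequence
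\begin{equation}\label{les}
\cdots\lang\bH^q(X,Z)\lang\bH^q(X)\lang\bH^q(Z)\lang\bH^{q+1}(X,Z)\lang\cdots.
\end{equation}

The next proposition is a weak form of proper base change. A general base change theorem for the adic tame site is proved in \cite{Hub25}. For our purpose a gluing argument suffices.

\begin{proposition}[Excision]\label{excision}
Let $\pi\colon X'\to X$ be a proper morphism of varieties, $Z\subset X$ a closed subset and $Z'=\pi^{-1}(Z)$. Assume that $\pi$ is an isomorphism over $U=X\smallsetminus Z$ and that $U$ is dense in both $X$ and $X'$. Then
\[
\pi^*\colon\bH^q(X,Z)\lang\bH^q(X',Z')
\]
is an isomorphism for all $q$.
\end{proposition}

\begin{proof}
Let $\cW$ be the set of varieties $W$ containing $U$ as a dense open subscheme, up to isomorphism, for which the immersion $U\to W\times_SX$ is proper, i.e., closed. Since $\pi$ is proper, replacing $X$ by $X'$ gives the same set.

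Write $W\leq W_1$ if the identity of $U$ extends to a proper morphism $O\to W$ from an open subscheme $O\subset W_1$. Such a morphism is unique, because its graph is the closure of $U$ in $W_1\times_SW$. The maps $H^q_c(W)\to H^q_c(O)\to H^q_c(W_1)$ make $H^q_c$ a functor on the preordered set $\cW$.

The assignment $P\mapsto P\smallsetminus\bar Z$ is an order-preserving map from the compactifications of $X$ to $\cW$, and we claim that it is cofinal. Given $W\in\cW$, glue $W$ and $X$ along $U$. The result is separated by the definition of $\cW$, so it has a compactification $P$. This is also a compactification of $X$. Its open subset $W$ does not meet $Z$, hence lies in $P\smallsetminus\bar Z$. This proves the claim, and the same holds for $X'$. Thus $\cW$ is directed and
\[
\bH^q(X,Z)=\colim_{W\in\cW}H^q_c(W)=\bH^q(X',Z').
\]
This identification is $\pi^*$: if $P'\to P$ extends $\pi$ to compactifications, then the pull-back on relative cohomology is the transition map for $P\smallsetminus\bar Z\leq P'\smallsetminus\bar Z'$.
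\end{proof}

\begin{lemma}\label{curves}
Let $f\colon Q\to P$ be a proper morphism of normal integral varieties. Assume that $f$ has a section, that its fibres have dimension at most one, and that its generic fibre is the projective line. Then $f^*\colon H^q_\et(P,\Lambda)\to H^q_\et(Q,\Lambda)$ is an isomorphism for all $q$.
\end{lemma}

\begin{proof}
We show that $Rf_*\Lambda=\Lambda$. The stalks of $R^qf_*\Lambda$ are the groups $H^q_\et(Q_B,\Lambda)$, where $B$ is the spectrum of a strict henselization of $P$. Both $B$ and $Q_B$ are noetherian and normal. Since $Q_B\to Q$ is flat, the generic points of $Q_B$ lie in the generic fibre of $Q_B\to B$, which is a projective line. So $Q_B$ is integral and $H^0(Q_B,\Lambda)=\Lambda$.

The geometric generic fibre is simply connected. By Lemma~\ref{torsor}, every $\Lambda$-torsor on $Q_B$ comes from $B$ and is therefore trivial.

For $q\geq2$, proper base change identifies the stalk with $H^q_\et(C,\Lambda)$ for a geometric fibre $C$. This group vanishes by the Artin--Schreier sequence, because $H^i(C,\cO_C)=0$ for $i\geq2$ and $\mathrm{Frob}-1$ is surjective on the finite-dimensional vector space $H^1(C,\cO_C)$.
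\end{proof}

We now combine flattening with excision and induction on the dimension. This pattern is familiar from homotopy $K$-theory, see for example \cite{KS17}.

\begin{proposition}\label{barhi}
For every variety $X$ and all $q$, the map $\pr^*\colon\bH^q(X)\to\bH^q(\A^1_X)$ is an isomorphism.
\end{proposition}

\begin{proof}
The zero section gives a natural left inverse of $\pr^*$, also for pairs. Hence the cokernels $N^q(X)$ and $N^q(X,Z)$ of $\pr^*$ fit into an exact sequence like \eqref{les}. We show $N^*(X)=0$ by induction on $\dim X$, starting with $X=\varnothing$.

Let $X'\to X$ be proper and birational, and choose $Z$ and $Z'$ as in Proposition~\ref{excision}. Both have dimension less than $\dim X$. The induction hypothesis and excision, applied to $X'\to X$ and to $\A^1_{X'}\to\A^1_X$, show that pull-back is an isomorphism
\begin{equation}\label{birational}
N^q(X)\cong N^q(X,Z)\cong N^q(X',Z')\cong N^q(X').
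\end{equation}
In particular, we may replace $X$ by the disjoint union of its irreducible components. Since $\bH^q$ takes finite disjoint unions to direct sums, we may assume that $X$ is integral.

Let $c\in\bH^q(\A^1_X)$. We represent $c$ on a compactification $Q$ of $\A^1_X$ such that $\pr$ extends to a morphism from $Q$ to a compactification $P$ of $X$. Choose a proper birational morphism $P'\to P$, with $P'$ normal and integral, such that
\begin{enumerate}[\rm (a)]
\item the closure $Q_1$ of the generic fibre in $Q\times_PP'$ is flat over $P'$, and
\item the zero section of the generic fibre extends to a section $P'\to Q_1$.
\end{enumerate}
Here (a) is achieved by Theorem~\ref{classical}(ii), and (b) by passing to the closure of the graph of the zero section. Both properties persist under further proper birational morphisms, in particular under normalization.

Put $X'=X\times_PP'$ and let $Q'$ be the normalization of $Q_1$. The normal scheme $\A^1_{X'}$ is dense and open in $Q_1$, so $Q'$ is a compactification of $\A^1_{X'}$. The generic fibre of $Q'\to P'$ is a normal proper curve containing the affine line as a dense open, so it is the projective line. By (a), all fibres have dimension one. The section in (b) lifts to $Q'$ over $X'$, and hence everywhere, because $Q'\to Q_1$ is finite and $P'$ is normal.

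By Lemma~\ref{curves}, the pull-back of $c$ to $Q'$ comes from $P'$. Thus $c$ vanishes in $N^q(X')$, and by \eqref{birational} it vanishes in $N^q(X)$.
\end{proof}

The following theorem is \cite[Theorem 15.2]{HS21} without the assumptions of regularity, finiteness and resolution of singularities.

\begin{theorem}[Homotopy invariance of tame cohomology]\label{cohom}
Let $S$ be an affine scheme of characteristic $p>0$, let $X$ be any $S$-scheme, and let $F$ be a locally constant torsion sheaf on $(X/S)_t$. Then
\[
\pr^*\colon H^q_t(X/S,F)\lang H^q_t(\A^1_X/S,\pr^*F)
\]
is an isomorphism for all $q\geq0$.
\end{theorem}

\begin{proof}
It suffices to show that $F\to R\pr_*\pr^*F$ is an isomorphism. The sheaf $R^q\pr_*\pr^*F$ is associated with the presheaf $U\mapsto H^q_t(\A^1_U/S,\pr^*F)$, and every object of the site is covered by affine schemes on which $F$ is constant. So it is enough to prove the theorem for affine $X$ and constant $F$. By Theorem~\ref{basic}(ii) and the five lemma, we may further assume that $X$ and $S$ are of finite type over $\F_p$ and that $F=\Z/\ell$ for a prime $\ell$.

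For $\ell\neq p$, Theorem~\ref{basic}(iii) reduces us to the homotopy invariance of \'etale cohomology with invertible coefficients \cite[VI, Corollary 4.20]{Mil80}. For $\ell=p$, we replace $X$ by $X_{\mathrm{red}}$ and apply Theorem~\ref{compare} and Proposition~\ref{barhi}.
\end{proof}

\section{Homotopy invariance of tame homotopy groups}

Let $X$ be a noetherian $S$-scheme with a tame point $(\bar x,\bar v)$. Taking connected components in each degree turns a pointed tame hypercovering $K_\bullet$ of $X$ into a pointed simplicial set $\pi(K_\bullet)$. These form a pro-object of the pointed homotopy category, the \emph{tame homotopy type} of $X/S$ in the sense of Artin and Mazur \cite[\S9]{AM69}. Its homotopy pro-groups are denoted by $\pi^t_q(X/S,(\bar x,\bar v))$. For $q=0$ one obtains the set of connected components of $X$, and for $q\geq1$ only the component of $\bar x$ matters. We use the following general results.

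\begin{theorem}\label{AM}
\leavevmode
\begin{enumerate}[\rm (i)]
\item {\rm(\cite[Corollaries 10.7 and 10.8]{AM69})} Let $C$ be a pointed, connected, locally connected site. For every group $G$, the set $\Hom(\pi_1(C),G)$ classifies pointed $G$-torsors on $C$. Local coefficient systems on the homotopy type of $C$ correspond to locally constant abelian sheaves on $C$ and have the same cohomology.
\item {\rm(\cite[Theorem 11.2]{AM69})} If $K_\bullet$ is an \'etale hypercovering with noetherian terms of a connected, noetherian, normal scheme, then the homotopy groups of $\pi(K_\bullet)$ are finite.
\item {\rm(\cite[Theorem 4.3]{AM69})} Consider a morphism of pro-objects in the homotopy category of pointed, connected simplicial sets with finite homotopy groups. If it induces isomorphisms on $\pi_1$ and on cohomology with all finite local coefficients, then it induces isomorphisms on all homotopy pro-groups.
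\end{enumerate}
\end{theorem}

The passage from torsors and cohomology to homotopy groups is the same as in \cite[\S\S5--6]{Sch21}.

\begin{theorem}[Homotopy invariance of tame homotopy groups of normal schemes]\label{main}
Let $S$ be an affine scheme of characteristic $p>0$ and $X$ a noetherian, normal $S$-scheme. Let $(\bar y,\bar w)$ be a tame point of\/ $\A^1_X/S$ and $(\bar x,\bar v)$ its image in $X/S$. Then
\[
\pr_*\colon\pi_q^t(\A^1_X/S,(\bar y,\bar w))\lang\pi_q^t(X/S,(\bar x,\bar v))
\]
is an isomorphism for all $q\geq0$.
\end{theorem}

\begin{proof}
The projection is bijective on connected components. This settles the case $q=0$ and allows us to assume that $X$ is connected. By Theorem~\ref{basic}(i), the tame hypercoverings with noetherian terms are cofinal, both for $X$ and for $\A^1_X$. They are in particular \'etale hypercoverings. So, by Theorem~\ref{AM}(ii), both homotopy types are pro-objects of simplicial sets with finite homotopy groups.

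By Proposition~\ref{pi1} and Theorem~\ref{AM}(i), the map on $\pi_1^t$ induces a bijection on homomorphisms to any finite group. Since both pro-groups are profinite, it is an isomorphism. By Theorems~\ref{cohom} and~\ref{AM}(i), $\pr$ induces isomorphisms on cohomology with finite local coefficients. Now Theorem~\ref{AM}(iii) applies.
\end{proof}

\begin{remark}
A regular scheme essentially of finite type over a noetherian base is noetherian and normal, so Theorem~\ref{main} contains \cite[Theorem 6.3]{Sch21}. Resolution of singularities enters \cite[\S7]{Sch21} only through that theorem. Hence the factorization of the tame homotopy type through the $\A^1$-homotopy category, \cite[Theorem 7.1]{Sch21}, also holds without this assumption. The purity theorem of \cite{Hub21} is bypassed here, and we make no claim about it.
\end{remark}

\end{document}
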